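\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\vec#1{{\bf #1}}
\def\bG{{\bf G}}\def\bQ{{\bf Q}}\def\bA{{\bf A}}\def\bS{{\bf S}}
\def\bB{{\bf B}}\def\bK{{\bf K}}\def\bI{{\bf I}}\def\bU{{\bf U}}\def\bZ{{\bf Z}}
\def\bPsi{{\boldsymbol\Psi}}
\def\av#1{\left\langle #1\right\rangle}
\def\qm{q_{\max}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Outage Capacity and Equal Power Allocation: Telatar's conjecture for large MIMO arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The outage probability of a Rayleigh fading MIMO link can be calculated exactly once the input covariance is given, but the covariance that minimizes it is in general unknown. Telatar conjectured that the power should be divided equally among a subset of the transmit antennas. This is true for one receive antenna, and it fails for some $2\times2$ links. We prove the conjecture for large arrays. If the signal to noise ratio $\rho$ and the ratio of the antenna numbers lie in fixed compact subsets of $(0,\infty)$ and the rate per antenna is bounded, then beyond a finite array size every optimal covariance has exactly the conjectured form. This includes the regime in which antennas must be switched off. At rates below $n_r\log(1+\rho)$ all antennas are used, which determines the outage capacity of such arrays at every outage level up to one half. We also show that the lower bound on $\rho$ cannot be removed: for every large $n_r$ and every $n_t\ge2$, the conjecture fails at a signal to noise ratio of order $1/n_r$.
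\end{abstract}

\begin{IEEEkeywords}
Outage Capacity, Multiple Antennas, MIMO, Power Allocation, Random Matrix Theory, Large Deviations.
\end{IEEEkeywords}

\section{Introduction}

A multi-antenna link \cite{Foschini,Telatar} that fades slowly is judged by its outage probability \cite{Ozarow}, the probability that the mutual information of the realized channel falls below the rate in use. Much work has gone into evaluating it. The moment generating function of the mutual information is known for uncorrelated \cite{Wang} and semicorrelated \cite{Chiani} Rayleigh channels. Simon, Moustakas and Marinelli \cite{SMM} obtained it for correlations at both ends by character expansions. For large arrays there are Gaussian limit laws \cite{MSS,Hachem} and a description of the tails \cite{Edge}. These formulas take the input covariance as given. The outage capacity also requires a minimization over the covariance, and this non-convex problem is unsolved even for i.i.d.\ fading.

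Telatar \cite{Telatar} conjectured that for i.i.d.\ Rayleigh fading the minimum is attained by giving equal power to some number $k$ of antennas and none to the others. Abbe, Huang and Telatar \cite{AHT} proved this for one receive antenna; see also \cite{Jorswieck}. With several receive antennas, equal power on all antennas is supported by high SNR expansions \cite{Yang} and, at outage levels below one half, by an asymptotic analysis of large multi-keyhole channels \cite{Levin}. On the other hand, Li, Yan and Gu \cite{LYG} gave a counterexample with two antennas at each end. They found none with three or four receive antennas, and asked for which parameters the conjecture holds.

In this paper we show that it holds for large arrays at fixed SNR, and that it fails for arbitrarily large arrays at vanishing SNR. The positive result is exact. For each sufficiently large finite array the nonzero powers of an optimal input are equal, and not merely close. The optimization thus reduces to comparing $n_t$ numbers, each of which is given by the formulas of \cite{Wang,SMM}.

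Antennas are switched off only far in the upper tail of the mutual information, where a Gaussian approximation gives no information. There we vary the power of one antenna while holding the others at their optimal values. Its marginal benefit obeys a differential equation, which for large arrays becomes a quadratic equation. The fact that this equation must have a real solution leaves room for only one power level.

Several ingredients have precedents. The differential equation is a counterpart, for the outage probability, of Muirhead's system for hypergeometric functions of a matrix argument \cite{Muirhead}. Gaussian integration by parts was applied to MIMO channels in \cite{Hachem}. Comparing the marginal benefits of pairs of antennas is also the starting point of \cite{AHT}. The use of one antenna as a probe is in the spirit of the cavity method and of Maxwell's equal area rule.

\subsection{Outline}

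Section \ref{sec:def} contains the model and the statements. Section \ref{sec:exact} collects results that are valid for all antenna numbers. Section \ref{sec:large} proves the conjecture for large arrays, and Section \ref{sec:counter} gives the counterexamples. The proofs of three lemmas are deferred to the appendices.

\section{Definitions}\label{sec:def}

\subsection{Notation}

Matrices and vectors are bold, and logarithms are natural. The numbers of transmit and receive antennas are $n_t$ and $n_r$, and we abbreviate $r=n_r$. We write $\Gamma_m$ for a sum of $m$ independent unit exponential variables. Its median is below its mean $m$, and
\begin{equation}\label{gam}
(x/m)^me^{-x}\le\Pr(\Gamma_m<x)\le(ex/m)^m .
\end{equation}

\subsection{System Model}

The channel $\bG$ is an $r\times n_t$ matrix with i.i.d.\ ${\cal CN}(0,1)$ entries and columns $\vec g_j$, known to the receiver only. With unit noise and input covariance $\bQ$, the mutual information is
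\[
I=\log\det(\bI+\bA),\qquad \bA=\bG\bQ\bG^\dagger .
\]
At rate $R>0$ and power $\rho>0$ the outage probability is \cite{Telatar}
\[
P_{out}(R)=\min\{\Pr(I<R):\ \bQ\ge0,\ \Tr\bQ\le\rho\}.
\]
We call a minimizer \emph{optimal}. It has trace $\rho$, and by unitary invariance we may take $\bQ=\mathrm{diag}(\vec q)$. Antenna $j$ is \emph{active} if $q_j>0$. Put $\partial_j=\partial/\partial q_j$ and $\qm=\max_jq_j$.

We will use the matrices
\[
\bS=(\bI+\bA)^{-1},\quad \bK=\bG^\dagger\bG,\quad \bB=\bG^\dagger\bS\bG,\quad \hat\bB=\bG^\dagger\bS^2\bG,\quad \bPsi=\bQ^{1/2}\bB\bQ^{1/2},
\]
which satisfy $\hat\bB\le\bB\le\bK$, $0\le\bPsi<\bI$ and $\bPsi-\bPsi^2=\bQ^{1/2}\hat\bB\bQ^{1/2}$. With $\lambda_b$ the eigenvalues of $\bA$, put
\[
T=\Tr\bK,\qquad \psi_j=\Psi_{jj},\qquad a=\Tr\bPsi=r-\Tr\bS=\sum_b\frac{\lambda_b}{1+\lambda_b}.
\]
Note that $1-e^{-I}\le a\le I$.

Let $\Omega=\{I\ge R\}$, let $W(\vec q,R)=\Pr(\Omega)$, and let $f=-\partial_RW$ be the density of $I$. An optimal $\vec q$ maximizes $W$. We write $E_\Omega$ and $\Pr_\Omega$ for conditioning on $\Omega$, and $\av{\cdot}$ for the expectation given $I=R$.

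\subsection{Statement of Results}

The first result is elementary and holds for all antenna numbers.

\begin{theorem}\label{th:rank}
If an optimal covariance has rank $k<n_t$, then $R\ge r\log(1+\rho)$ and $k>r\rho/(1+\rho)$. At rates $R\ge r\log(1+\rho)$ we have $P_{out}(R)>1/2$.
\end{theorem}

The main result is the following.

\begin{theorem}[Telatar's conjecture for large arrays]\label{th:main}
For every $\kappa\ge1$ there is an $r_0$ with the following property. Suppose that $r\ge r_0$ and
\begin{equation}\label{range}
\kappa^{-1}\le n_t/r\le\kappa,\qquad \kappa^{-1}\le\rho\le\kappa,\qquad 0<R\le\kappa r .
\end{equation}
Then every optimal covariance has, for some $k$, exactly $k$ nonzero eigenvalues, all equal to $\rho/k$.
\end{theorem}

Since $\log(1+\kappa)\le\kappa$, the two theorems together give the outage capacity.

\begin{corollary}\label{cor}
Let $r\ge r_0$, and let $n_t$ and $\rho$ be as in (\ref{range}). Then $(\rho/n_t)\bI$ is the unique optimal covariance at every rate $R<r\log(1+\rho)$, in particular at every rate up to the ergodic capacity. For every $0<\epsilon\le1/2$, the $\epsilon$-outage capacity is the $\epsilon$-quantile of $\log\det(\bI+\frac{\rho}{n_t}\bG\bG^\dagger)$.
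\end{corollary}

The rate $r\log(1+\rho)$ is sharp if $n_t/r$ is unrestricted, and $k<n_t$ does occur in Theorem \ref{th:main}; see the end of Section \ref{sec:counter}. Finally, large arrays alone are not enough.

\begin{theorem}\label{th:counter}
For all sufficiently large $r$ and all $n_t\ge2$, at $\rho=1/(3r-2)$ and $R=\log(3/2)$, no optimal covariance has the form conjectured by Telatar.
\end{theorem}

\section{Results for Arbitrary Antenna Numbers}\label{sec:exact}

\subsection{Radial Representation}

The variable $T$ has the density $\gamma$ of $\Gamma_{rn_t}$ and is independent of the direction $\bG/\sqrt T$. Let $N=T\partial_T$ be the radial derivative. Then $NI=a$ and $N\bPsi=\bPsi-\bPsi^2$. Almost every ray meets the surface $I=R$ exactly once, and we denote by $w^\flat$ the value of a function $w$ at that point. Thus
\begin{equation}\label{rad}
f\av{w}=E\left[\gamma(T^\flat)\,T^\flat w^\flat/a^\flat\right].
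\end{equation}
Because $a^\flat\ge1-e^{-R}$, we may differentiate under the expectation. Hence $W$ and $f\av w$ are smooth in $\vec q\ne0$ and $R>0$ whenever $w$ is smooth with polynomially bounded derivatives, and
\begin{equation}\label{radR}
\partial_R\big(f\av w\big)=f\av{-w\,\frac{T-rn_t}{a}+N\Big(\frac wa\Big)}.
\end{equation}
If all $q_j$ and $q'_j$ are positive, the change of variables $\vec g_j\to\sqrt{q_j}\,\vec g_j$ gives
\begin{equation}\label{LR}
W(\vec q',R)=W(\vec q,R)\,E_\Omega\prod_j(q_j/q_j')^re^{(1-q_j/q_j')K_{jj}} .
\end{equation}
Differentiating $I$, and differentiating (\ref{LR}), we get respectively
\begin{equation}\label{grad}
\partial_jW=f\av{B_{jj}},\qquad q_j\partial_jW=E[(K_{jj}-r)1_\Omega].
\end{equation}

\subsection{Differential Identities}

For $i\ne j$ define
\begin{equation}\label{D}
D_{ij}=f\av{B_{ii}B_{jj}}+\partial_R\big(f\av{|B_{ij}|^2}\big).
\end{equation}
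The next lemma is proved in Appendix \ref{app:ident}.

\begin{lemma}[Integration by Parts]\label{lem:ident}
Let $X$ be a smooth vector field on channel matrices with polynomially bounded derivatives, and let $\dv X=\nabla\cdot X-XT$ be its Gaussian divergence. Then
\begin{equation}\label{ibp}
\partial_R\big(f\av{XI}\big)=f\av{\dv X}.
\end{equation}
The field $X_j$ that moves only $\vec g_j$, with velocity $\frac12\bS\vec g_j$, has
\begin{equation}\label{Xj}
X_jI=q_j\hat B_{jj},\qquad \dv X_j=(r-a)(1-\psi_j)-B_{jj}.
\end{equation}
For active antennas,
\begin{align}
q_jD_{ij}&=f\av{B_{ii}-\re B_{ij}K_{ji}},\label{D1}\\
(q_j-q_i)D_{ij}&=\partial_iW-\partial_jW,\label{D2}\\
\sum_{i\ne j}q_iq_jD_{ij}&=f\av{a+B_{jj}-r}+(q_j\partial_j+\partial_R+r-1)(q_j\partial_jW).\label{pde}
\end{align}
If $\vec q$ is optimal, then $D_{ij}=0$ for active antennas of unequal power and $D_{ij}\ge0$ for active antennas of equal power.
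\end{lemma}

\subsection{Log-Concavity and Concentration}

The following lemma is proved in Appendix \ref{app:lc}.

\begin{lemma}[Log-Concavity]\label{lem:lc}
The function $\log W$ is concave in $R$. If $E_z$ denotes the expectation under the law proportional to $e^{zI}\Pr$, then for all real $z$ and $s$,
\[
E_z\,e^{s(a-E_za)}\le e^{s^2r\qm/2}.
\]
\end{lemma}

Since $W=1$ at rate zero, concavity gives
\begin{equation}\label{haz}
f\ge W\log(1/W)/R\ge W(1-W)/R .
\end{equation}
We also need a known property of the Haar measure.

\begin{lemma}[Concentration on the Unitary Group \cite{Meckes}]\label{lem:haar}
If $\bU$ is Haar distributed in $U(k)$ and $V$ is ${\cal L}$-Lipschitz in the Hilbert--Schmidt norm, then $\Pr(|V(\bU)-EV|\ge s)\le2e^{-ks^2/(12{\cal L}^2)}$.
\end{lemma}

\subsection{Proof of Theorem \ref{th:rank}}

At an optimum, $\av{B_{jj}}$ takes a common value $\beta$ on the active antennas, by (\ref{grad}). Hence
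\begin{equation}\label{kkt}
\av{\psi_j}=\beta q_j<1,\qquad \av a=\beta\rho .
\end{equation}
For an inactive antenna, $\vec g_j$ is independent of $\bA$, so optimality gives $\av{\Tr\bS}=\av{B_{jj}}\le\beta$. It follows that
\[
(1+\rho)\av{\Tr\bS}\le\av{\Tr\bS}+\beta\rho=r\le(1+\rho)\beta .
\]
On the surface $I=R$ the arithmetic-geometric mean inequality gives $\Tr\bS\ge re^{-R/r}$, so $R\ge r\log(1+\rho)$. Also $k>\av a=\beta\rho\ge r\rho/(1+\rho)$.

For the last claim, $I\le r\log(1+\Tr\bA/r)$, so the link is in outage whenever $\Tr\bA<r\rho$. Now $\Tr\bA$ is a weighted sum of i.i.d.\ unit exponentials with total weight $r\rho$. By \cite{AHT}, the probability that such a sum falls below a given level is minimized by weights whose nonzero entries are equal. Thus $\Pr(\Tr\bA<r\rho)\ge\min_{m\le rn_t}\Pr(\Gamma_m<m)>1/2$. \hfill$\blacksquare$

\section{Optimal Covariance for Large Arrays}\label{sec:large}

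We now prove Theorem \ref{th:main}. If it fails, there is a sequence of systems satisfying (\ref{range}), with $r\to\infty$, each having an optimal $\vec q$ whose active powers are not all equal. The symbols $o(\cdot)$ and $O(\cdot)$ refer to this sequence, and we pass to subsequences freely. Positive constants $c,C$ may change from line to line. They depend only on $\kappa$ and on parameters declared fixed.

\subsection{Case of Low Rates}

We show that $R\le\delta r$ is impossible if $\delta=\delta(\kappa)\le1/4$ is small enough. Put $b_i=\min(rq_i,1)$.

{\bf Step 1: The power is spread over many antennas}. We claim that $\sum_ib_i\ge4R+4$. Suppose not, and put $\xi=R/(4R+4)$. If $K_{ii}<\xi r/\max(1,rq_i)$ for all $i$, then $I\le\Tr\bA\le\xi\sum_ib_i<R$. By (\ref{gam}) and $\log\max(1,rq_i)\le rq_i$,
\begin{equation}\label{low}
1-W\ge(\xi/e)^{rn_t}e^{-r^2\rho}\ge\big(c\min(R,1)\big)^{rn_t}.
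\end{equation}

The isotropic input does better. If $R\le1$, outage implies $\Tr\bA\le e^I-1<2R$. For the isotropic input this has probability at most $(2eR/(r\rho))^{rn_t}$, which is below (\ref{low}) for large $r$.

If $1\le R\le\delta r$, let $n=\lfloor\min(n_t,r)/2\rfloor$, and let $d_j$ be the squared distance of $\vec g_j$ from the span of the preceding columns. For $j\le n$ the $d_j$ are independent Gamma variables of order at least $r/2$. Adding the columns one at a time gives $I\ge\sum_{j\le n}\log(1+\rho d_j/n_t)$. Outage therefore forces $d_j<C\delta r$ for at least $n/2$ indices. This has probability at most $2^n(C\delta)^{rn/4}$, which is below (\ref{low}) if $\delta$ is small. The claim follows.

{\bf Step 2: Comparison of two antennas}. Suppose that antennas 1 and 2 are active with $q_1\ne q_2$. Put
\[
X=\sum_{i\ge3}b_iX_i,\qquad \bA_b=\sum_{i\ge3}b_iq_i\vec g_i\vec g_i^\dagger,\qquad \phi=XI=\Tr(\bS^2\bA_b),\qquad w=|B_{12}|^2 .
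\]
Where $I\le R$ we have $a\le R\le r/4$, so (\ref{Xj}) and Step 1 give
\[
\dv X\ge(r-a)(4R+2-a)-ra\ge2a+1 .
\]
Since $X\bA=\frac12(\bS\bA_b+\bA_b\bS)$,
\[
X\phi=\sum_{i\ge3}b_i^2q_i\,\vec g_i^\dagger\bS^3\vec g_i-\Tr(\bS^3\bA_b\bS\bA_b)-\Tr(\bS^2\bA_b\bS^2\bA_b)\le\phi .
\]
By the Cauchy--Schwarz inequality,
\[
|XB_{12}|=\frac12\Big|\sum_{i\ge3}b_iq_i(\hat B_{1i}B_{i2}+B_{1i}\hat B_{i2})\Big|\le(B_{11}B_{22}\,a\,\phi)^{1/2}.
\]
Hence, for $\epsilon>0$, we have $|Xw|/(\phi+\epsilon)\le\frac12B_{11}B_{22}+2aw/(\phi+\epsilon)$, and
\[
\dv\frac{wX}{\phi+\epsilon}\ge\frac{w(\dv X-1-2a)}{\phi+\epsilon}-\frac12B_{11}B_{22}\ge-\frac12B_{11}B_{22}.
\]
Integrate (\ref{ibp}) for this field over an interval of rates ending at $R$, and let $\epsilon\to0$. As $\phi>0$ almost surely, we obtain $\partial_R(f\av w)\ge-\frac12f\av{B_{11}B_{22}}$. Thus $D_{12}>0$, contradicting Lemma \ref{lem:ident}.

\subsection{Reduction to the Upper Tail}\label{sec:red}

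From now on $R\ge\delta r$, so $a\ge1/2$ on the surface $I=R$.

{\bf Step 1: A priori bounds}. We first show that
\begin{equation}\label{Wlow}
W\ge e^{-Cr^2}.
\end{equation}
Give equal power to $n=\min(n_t,r)$ antennas. Their $r\times n$ channel matrix has operator norm at most $3\sqrt r$ with probability at least $1/2$. Shifting this symmetric event by $\Theta\sqrt r$ times the $r\times n$ identity costs at most a factor $e^{-\Theta^2rn}$. On the shifted event $I\ge n\log(1+\rho(\Theta-3)^2)$, which exceeds $R$ for a large constant $\Theta$. This proves (\ref{Wlow}).

We now delete the inactive columns and use Section \ref{sec:exact} with the number $k\le\kappa r$ of active antennas in place of $n_t$. We have $1-W=\Pr(T<T^\flat)\ge\frac12\Pr(T^\flat\ge rk)$. Hence (\ref{rad}), (\ref{haz}) and the decay of $\gamma$ give, for fixed $\tau>0$ and $p\ge0$,
\begin{equation}\label{tail}
\av{T^p\,1\{T\ge rk+\tau r^2\}}\le e^{-c(\tau)r^2}/W ,
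\end{equation}
where $c(\tau)>0$ and $c(\tau)\to\infty$ as $\tau\to\infty$. Fix $\Lambda$ so large that the event $T>\Lambda r^2$ has probability at most $We^{-r^2}$, both unconditionally and given $I=R$. Then $\av{T^p}$ and $E_\Omega T^p$ are $O(r^{2p})$.

The inequality $\log(1+\lambda)\le3\lambda(1+\lambda)^{-2/3}$ and H\"older's inequality give
\begin{equation}\label{hold}
I\le3a^{2/3}(\qm T)^{1/3}.
\end{equation}
Averaging over $I=R$ and using $\qm<\rho/\av a$ from (\ref{kkt}), we get $R^3\le27\rho\av a\av T$, so $\av a\ge cr$. Thus, by (\ref{kkt}) and (\ref{hold}),
\begin{equation}\label{apriori}
cr\le\beta\le Cr,\quad k\ge cr,\quad \qm\le C/r,\quad\text{and}\quad a\ge c_1r\ \text{ if } I\ge R/2,\ T\le\Lambda r^2 ,
\end{equation}
for a constant $c_1>0$.

{\bf Step 2: Unequal powers force $W$ to be small}. For a set $J$ of antennas put
\[
a_J=\sum_{j\in J}\psi_j,\qquad w_J=\sum_{i\in J,\,j\notin J}|\Psi_{ij}|^2,\qquad {\cal D}_J=\frac1f\sum_{i\in J,\,j\notin J}q_iq_jD_{ij}.
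\]
By (\ref{D}) and (\ref{radR}),
\begin{equation}\label{DJ}
{\cal D}_J=\av{a_J(a-a_J)-w_J\frac{T-rk}{a}+N\Big(\frac{w_J}{a}\Big)}.
\end{equation}
From $\bPsi^2\le\bPsi$ we get $w_J\le\min(a_J,a-a_J)\le2a_J(a-a_J)/a$. In block form, $N\bPsi_{12}=\bPsi_{12}-\bPsi_{11}\bPsi_{12}-\bPsi_{12}\bPsi_{22}$, so $|Nw_J|\le2w_J$. Since $0\le Na\le a$, it follows that $|N(w_J/a)|\le3w_J/a$.

Call the set of all antennas with a given power a \emph{class}. There are at least two classes. Let $J$ be one of them, with total power $\rho_J$, so that ${\cal D}_J=0$. Take $\tau=c_1^2/8$. Where $T<rk+\tau r^2$, the integrand in (\ref{DJ}) is at least $\frac12a_J(a-a_J)$. Elsewhere it is at least $a_J(a-a_J)-C\rho_J(\rho-\rho_J)T^3$, because $w_J\le a_J(a-a_J)$ and $B_{jj}\le T$. By (\ref{tail}),
\[
\av{a_J(a-a_J)}\le\rho_J(\rho-\rho_J)\,e^{-cr^2}/W .
\]
On the other hand, for $i\in J$ and $j\notin J$, (\ref{D1}) gives
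\[
\beta=\av{\re B_{ij}K_{ji}}\le\av{B_{ii}B_{jj}}^{1/2}\av{T^2}^{1/2}.
\]
So $\av{a_J(a-a_J)}\ge c\rho_J(\rho-\rho_J)/r^2$, and we conclude that $W\le e^{-cr^2}$.

Put $z=f/W$. By (\ref{haz}), $z\ge cr$. By (\ref{grad}), $z\beta\rho=E_\Omega T-rk\le Cr^2$. Hence
\begin{equation}\label{z}
cr\le z\le Cr .
\end{equation}

\subsection{Case of the Upper Tail}

We measure the powers by $y_j=\beta q_j\in(0,1)$. Let $\tilde{\vec q}$ be $\vec q$ with one entry $q_j$ replaced by $x>0$, and mark the quantities of this system by a tilde. In particular $\tilde z=\tilde f/\tilde W$. The following lemma is proved in Appendix \ref{app:conc}.

\begin{lemma}[Concentration at the Optimum]\label{lem:conc}
Fix $x_0>0$. Uniformly in $j$, in $x\le x_0/r$ and in coefficients $|b_i|\le1$,
\begin{equation}\label{c1}
\tilde z=z+o(r),\qquad E_{\tilde\Omega}\sum_ib_i(K_{ii}-r)=z\sum_ib_iy_i+o(r^2).
\end{equation}
For the optimal system itself, uniformly in $j$,
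\begin{equation}\label{c2}
\av{\Big|\frac{T-rk}{a}-z\Big|}=o(r),\quad \av{K_{jj}}=r+zy_j+o(r),\quad E_\Omega(K_{jj}-r)^2=z^2y_j^2+o(r^2).
\end{equation}
\end{lemma}

By (\ref{apriori}) and (\ref{z}), we may assume that
\[
z/r\to\zeta,\qquad \beta/r\to\ell,\qquad \beta\rho/r\to\alpha ,
\]
with finite positive limits. We may also assume that the sets $\{y_1,\dots,y_k\}$ converge in the Hausdorff metric to a compact set $\Sigma\subset[0,1]$, and that the measures $r^{-1}\sum_iy_i\delta_{y_i}$ converge weakly to a measure $\omega$. This measure is carried by $\Sigma$ and has mass $\alpha$. It has no atom at $0$, since $k\le\kappa r$. Define
\[
h(y)=\zeta y^2-(\zeta-1)y+\alpha+\ell-1,\qquad
L(y)=2\zeta y^2-(\zeta-1)y+\ell+y\int\frac{d\omega(s)}{y-s}.
\]

{\bf Step 1: The equation at the optimum}. Inserting (\ref{grad}) into (\ref{pde}) and differentiating with the help of (\ref{LR}) gives
\[
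\sum_{i\ne j}q_iq_jD_{ij}=f\av{a+B_{jj}+(r-1)\psi_j-K_{jj}}+W\,E_\Omega\big[(K_{jj}-r)^2-K_{jj}\big].
\]
By (\ref{kkt}) and (\ref{c2}), uniformly in $j$,
\begin{equation}\label{row}
\frac1{rf}\sum_{i\ne j}q_iq_jD_{ij}=h(y_j)+o(1).
\end{equation}

Only the antennas in the class of $j$ contribute, and their terms are nonnegative. Let $m_j$ be the size of this class, and let $w$ be the sum of $|\Psi_{ij}|^2$ over its members $i\ne j$. Then $w\le1$ and $|Nw|\le2$, so (\ref{radR}) and (\ref{c2}) give $\partial_R(f\av w)/f=-z\av w+o(r)\le o(r)$. The first terms of (\ref{D}) contribute at most $m_jy_j$, since $\av{\psi_i\psi_j}\le\av{\psi_i}=y_j$. Therefore
\begin{equation}\label{class}
-o(1)\le h(y_j)\le m_jy_j/r+o(1).
\end{equation}
In the limit,
\begin{equation}\label{atoms}
0\le h(v)\le\omega(\{v\})\qquad\text{for all }v\in\Sigma .
\end{equation}
In particular $\Sigma$ is countable, and it can accumulate only at zeros of $h$.

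{\bf Step 2: One antenna as a probe}. Fix $v\in\Sigma$ and choose antennas $j$ with $y_j\to v$. For $y>0$, replace $q_j$ by $x=y/\beta$. Put $u_i=\tilde q_i\partial_i\log\tilde W=E_{\tilde\Omega}(K_{ii}-r)$, and define $\eta_r(y)$ by
\[
u_j=zy\,(1+\eta_r(y)).
\]
Thus $\eta_r$ compares the marginal benefit of power on the probe with its common value at the optimum.

By (\ref{grad}), $0\le u_j\le\tilde z$. So $\eta_r\ge-1$, and $\eta_r$ is bounded on compact subsets of $(0,\infty)$. By (\ref{LR}), $x(r+u_j)=E_{\tilde\Omega}[xK_{jj}]$ is the mean of an exponential family with natural parameter $-1/x$, so it increases with $x$. By Helly's theorem we may assume that $\eta_r\to\eta$ almost everywhere.

Divide (\ref{pde}) for $\tilde{\vec q}$ by $\tilde W$, and use (\ref{D2}) and $\partial_Ru_j=-x\partial_x\tilde z$:
\[
\sum_{i\ne j}\frac{xu_i-q_iu_j}{x-q_i}=\sum_iu_i+\frac{u_j}{x}-r\tilde z+(r-1)u_j+u_j(u_j-\tilde z)+x\partial_x(u_j-\tilde z).
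\]
We divide by $rz$ and pass to the limit on compact intervals of $y$ in $(0,\infty)\setminus\Sigma$. There the coefficients $x/(x-q_i)=y/(y-y_i)$ are bounded. By (\ref{c1}) we may therefore replace $u_i$ by $zy_i$ in both sums, and $\tilde z$ by $z$ in the undifferentiated terms. The last term tends to zero as a distribution, because $u_j-\tilde z=O(r)$. We obtain
\[
-\eta y\int\frac{d\omega(s)}{y-s}=\alpha-1+(\ell+y)(1+\eta)+\zeta y(1+\eta)\big(y(1+\eta)-1\big),
\]
that is,
\begin{equation}\label{quad}
\zeta y^2\eta^2+L(y)\,\eta+h(y)=0\qquad\text{for almost every }y>0 .
\end{equation}

Optimality gives one more condition. The vector $e^s\tilde{\vec q}$ has total power $\rho$ for a value $s=-(x-q_j)/\rho+O(r^{-2})$. By (\ref{LR}), Jensen's inequality and (\ref{c1}),
\[
\log W\ge\log W(e^s\tilde{\vec q},R)\ge\log\tilde W-rks+(1-e^{-s})E_{\tilde\Omega}T=\log\tilde W-z(y-y_j)+o(r).
\]
Since $\log\tilde W-\log W=z\int_{y_j}^y(1+\eta_r)$, this says that $\int_{y_j}^y\eta_r\le o(1)$ for every fixed $y>0$. Passing to the limit, and using $\eta_r\ge-1$ near the origin if $v=0$, we find:

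\smallskip
\noindent(M) \emph{The function $\eta$ is not positive almost everywhere on any interval $(v,v+\epsilon)$. If $v>0$, it is not negative almost everywhere on any interval $(v-\epsilon,v)$.}
\smallskip

{\bf Step 3: Only one power level survives}. Let ${\cal U}=\{y>0:h(y)>0\}$. Since (\ref{quad}) has a real solution, $L^2\ge4\zeta y^2h$ almost everywhere, and by continuity everywhere on $(0,\infty)\setminus\Sigma$. Hence
\begin{equation}\label{nz}
L\ne0\quad\text{on }{\cal U}\setminus\Sigma .
\end{equation}

By (\ref{atoms}), each point of $\Sigma\cap{\cal U}$ is isolated in $\Sigma$ and is an atom of $\omega$. At an isolated atom, $L$ tends to $-\infty$ from the left and to $+\infty$ from the right. So $L$ vanishes between consecutive atoms, and by (\ref{nz}) each component of ${\cal U}$ contains at most one point of $\Sigma$. It follows that $\Sigma$ is finite and $L(0+)=\ell>0$. By (\ref{nz}) again, a component of ${\cal U}$ with left endpoint $0$ contains no point of $\Sigma$.

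Next, $h$ does not vanish at an atom $v$. Suppose it does, and use the probe that starts at $v$. Near $v$ the function $\eta$ is bounded and $|L|\to\infty$, so $\eta=-h/(L+\zeta y^2\eta)$ has the sign of $-h/L$. Then (M) forces $h>0$ on both sides of $v$. Thus $v$ is a double root, and $(0,v)$ is a component of ${\cal U}$. On this component $L$ passes continuously from $\ell$ to $-\infty$, contradicting (\ref{nz}).

Since $\alpha>0$, there is an atom. We conclude that there is exactly one, say $y_*$. It satisfies $h(y_*)>0$ and $y_*>y_+>0$, where $y_-\le y_+$ are the roots of $h$, which must be real. Any other $v\in\Sigma$ is a root of $h$ by (\ref{atoms}). We exclude the three possibilities, using in each case the probe that starts at $v$. Note that on ${\cal U}\setminus\Sigma$ both roots of (\ref{quad}) have the sign of $-L$.
\begin{enumerate}
\item Let $v=y_+$. By (\ref{nz}) and $L(y_*-)=-\infty$, we have $L<0$ on $(y_+,y_*)$. So $\eta>0$ there, contradicting (M).
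\item Let $v=y_->0$. By (\ref{nz}) and $L(0+)>0$, we have $L>0$ on $(0,y_-)$. So $\eta<0$ there, contradicting (M).
\item Let $v=y_-=0$. Then $h<0$ on $(0,y_+)$, where the roots of (\ref{quad}) have opposite signs. The negative root is below $-L/(\zeta y^2)$, which is less than $-1$ for small $y$. So $\eta>0$ near $0$, contradicting (M).
\end{enumerate}
Hence $\Sigma=\{y_*\}$ and $h(y_*)>0$.

{\bf Step 4: Exact equality}. We now know that $\qm/q_{\min}\to1$, where $q_{\min}$ is the smallest active power. By (\ref{class}), every class has at least $cr$ members. It remains to exclude several large classes with nearly equal powers.

By (\ref{DJ}) and (\ref{c2}), uniformly over all sets $J$,
\[
{\cal D}_J=\av{V_J}+o(r^2),\qquad V_J=a_J(a-a_J)-zw_J .
\]
Let $\bZ=\bG\bQ^{1/2}$, and condition on $\bA=\bZ\bZ^\dagger$, which fixes $I$. Then $\bZ=\bZ_0\bU$ and $\bPsi=\bU^\dagger\bPsi_0\bU$, where $\bU\in U(k)$ has Haar density proportional to $\exp(-\Tr\bZ_0\bU\bQ^{-1}\bU^\dagger\bZ_0^\dagger)$. The exponent varies by at most $(q_{\min}^{-1}-\qm^{-1})\Tr\bA$. This is $o(r^2)$ when $\Tr\bA\le\Lambda\qm r^2$, an event whose probability given $I=R$ tends to one.

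As a function of $\bU$, $V_J$ is bounded by $Cr^2$ and is $Cr^{3/2}$-Lipschitz, because $0\le\bPsi_0\le\bI$. By Lemma \ref{lem:haar}, it deviates from its Haar mean by $\epsilon r^2$ with Haar probability at most $2e^{-c\epsilon^2r^2}$. A density of size $e^{o(r^2)}$ cannot compensate for this. The Haar mean depends on $J$ only through $|J|$, so
\[
{\cal D}_J={\cal D}_{J'}+o(r^2)\qquad\text{uniformly for }|J|=|J'| .
\]
Let $J$ be a class, of size $m$. Averaging over all $J'$ of size $m$ and using (\ref{row}), we obtain
\[
0={\cal D}_J=\frac{m(k-m)}{k(k-1)}\,kr\,h(y_*)+o(r^2).
\]
Both $m$ and $k-m$ are at least $cr$, and $h(y_*)>0$. This contradiction proves Theorem \ref{th:main}. \hfill$\blacksquare$

\section{Counterexamples at Vanishing SNR}\label{sec:counter}

We prove Theorem \ref{th:counter}. Let $W_k$ be the value of $W$ when $k$ antennas share the power equally.

The choice $k=1$ is not optimal. Indeed, on the surface $I=R$ we then have $\rho K_{11}=1/2$, so $B_{11}=r-2/3$ and $\Tr\bS=r-1/3$. By (\ref{grad}), moving a little power to a second antenna increases $W$.

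It therefore suffices to show that $W_1>W_k$ for all $k\ge2$. Put ${\cal J}(x)=x-1-\log x$. By Cram\'er's theorem,
\[
W_1=\Pr\big(\Gamma_r\ge(3r-2)/2\big)=e^{-r({\cal J}(3/2)+o(1))},\qquad {\cal J}(3/2)<0.095 .
\]
With $k$ antennas, the arithmetic-geometric mean inequality gives $e^I\le(1+\rho T/k^2)^k$, where $T\sim\Gamma_{rk}$. The Chernoff bound yields
\[
W_k\le e^{-rk{\cal J}(x_k)},\qquad x_k=3k\big((3/2)^{1/k}-1\big)\Big(1-\frac2{3r}\Big).
\]
For large $r$ we have $x_2>1.348$, $x_3>1.30$ and $x_4>1.28$. Also $x_k>1.216$ for all $k$, since $3\log(3/2)>1.216$. It follows that $k{\cal J}(x_k)$ exceeds $0.098$, $0.11$ and $0.13$ for $k=2,3,4$, and exceeds $0.10$ for $k\ge5$. Hence $W_1>W_k$ for all $k\ge2$ when $r$ is large. \hfill$\blacksquare$

A similar comparison shows that antennas are switched off in the setting of Theorem \ref{th:main}. Fix $\rho$ and $R/r>\log(1+\rho)$. For the isotropic input, $\Omega$ implies $T\ge rn_t(e^{R/r}-1)/\rho$, so $W_{n_t}\le e^{-crn_t}$. The proof of (\ref{Wlow}) gives $W_r\ge e^{-Cr^2}$, and here $c$ and $C$ depend only on $\rho$ and $R/r$. So the isotropic input is not optimal once $n_t/r>C/c$ and $r$ is large.

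\section{Conclusion}

We have shown that Telatar's conjecture holds exactly for large MIMO arrays at fixed SNR and bounded rate per antenna. For such arrays the known formulas for uncorrelated channels give the true outage capacity: with all antennas in use at outage levels up to one half, and with the best number $k$ of antennas otherwise. At an SNR of order $1/n_r$ the conjecture fails for arbitrarily large arrays.

The proof uses compactness and gives no numerical value for $r_0$. It also does not decide whether Corollary \ref{cor} holds for all antenna numbers. The counterexamples of Section \ref{sec:counter} and of \cite{LYG} lie above the rate $r\log(1+\rho)$, so they leave this question open.

\appendices

\section{Proof of Lemma \ref{lem:ident}}\label{app:ident}

For a smooth $\varphi$ with compact support in $(0,\infty)$, Gaussian integration by parts gives $E[\varphi'(I)XI]=-E[\varphi(I)\dv X]$, which is (\ref{ibp}).

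Suppose that $X$ moves only $\vec g_j$, with velocity $\vec v$. Then
\[
XI=2q_j\re\,\vec g_j^\dagger\bS\vec v,\qquad XT=2\re\,\vec g_j^\dagger\vec v,\qquad \nabla\cdot X=2\re\sum_b\partial v_b/\partial G_{bj},
\]
where the last derivatives are holomorphic ones. With $\vec e_b$ the coordinate vectors, $\partial(\bS\vec g_j)/\partial G_{bj}=(1-\psi_j)\bS\vec e_b$. Taking $\vec v=\frac12\bS\vec g_j$ gives (\ref{Xj}). Taking $\vec v=\frac12B_{ij}\vec g_i$ gives
\[
\partial_R\big(f\av{q_j|B_{ij}|^2}\big)=f\av{B_{ii}(1-\psi_j)-\re B_{ij}K_{ji}},
\]
which is (\ref{D1}). Subtracting the same identity with $i$ and $j$ exchanged gives (\ref{D2}).

To prove (\ref{pde}), note that $\sum_{i\ne j}|\Psi_{ij}|^2=\psi_j-\psi_j^2-q_j\hat B_{jj}$. Therefore
\[
\sum_{i\ne j}q_iq_jD_{ij}=f\av{\psi_j(a-\psi_j)}+\partial_R\big(f\av{\psi_j}\big)-\partial_R\big(f\av{\psi_j^2}\big)-\partial_R\big(f\av{q_j\hat B_{jj}}\big).
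\]
The last term is given by (\ref{ibp}) and (\ref{Xj}). For the preceding one, we differentiate $E[\varphi(I)\psi_j]$, using $q_j\partial_jI=\psi_j$ and $q_j\partial_j\psi_j=\psi_j-\psi_j^2$:
\[
-\partial_R\big(f\av{\psi_j^2}\big)=q_j\partial_j\big(f\av{\psi_j}\big)-f\av{\psi_j-\psi_j^2}.
\]
Collecting terms and using $f\av{\psi_j}=q_j\partial_jW$ gives (\ref{pde}).

At an optimum, (\ref{D2}) gives $D_{ij}=0$ for unequal active powers. For equal powers, perturb $\bQ$ in the traceless direction $\vec V=\vec e_i\vec e_j^\dagger+\vec e_j\vec e_i^\dagger$. The second derivative of $E\varphi(I)$ is
\[
E\big[\varphi''(I)(\Tr\bB\vec V)^2-\varphi'(I)\Tr(\bB\vec V\bB\vec V)\big]=2E\big[\varphi''(I)|B_{ij}|^2-\varphi'(I)B_{ii}B_{jj}\big],
\]
since the terms in $B_{ij}^2$ vanish on averaging over the phase of $\vec g_j$. So the second derivative of $W$ is $-2D_{ij}$, and it cannot be positive at a maximum. \hfill$\blacksquare$

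\section{Proof of Lemma \ref{lem:lc}}\label{app:lc}

Order the $k$ active antennas so that $\theta_j=1/q_j$ is nonincreasing. For the moment, replace $\bI$ in $\bI+\bA$ by a diagonal matrix with distinct entries larger than one. Add the terms $q_j\vec g_j\vec g_j^\dagger$ one at a time, and let $\vec u^{j}$ be the vector of ordered eigenvalues after $j$ steps.

We write $\Delta$ for the Vandermonde determinant and $|\vec u|$ for the sum of the entries. By \cite[Prop.~4.8]{Defosseux} (see also \cite[Sec.~2]{Dieker}), the $\vec u^j$ form a Markov chain with transition density
\[
\theta_j^r\,e^{-\theta_j(|\vec u^j|-|\vec u^{j-1}|)}\,\Delta(\vec u^j)/\Delta(\vec u^{j-1})
\]
on the set where $\vec u^j$ interlaces $\vec u^{j-1}$ from above. The joint density is thus proportional to
\[
\Delta(\vec u^k)\exp\Big(-\theta_k|\vec u^k|-\sum_{j<k}(\theta_j-\theta_{j+1})|\vec u^j|\Big)
\]
on the interlacing region.

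Pass to the coordinates $x^j_b=\log u^j_b\ge0$. The region is still a polyhedron and the Jacobian is log-linear. Each factor $e^{x}-e^{x'}$ of $\Delta$ is log-concave for $x>x'$. Moreover $e^x-x^2/2$ is convex for $x\ge0$. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Prekopa}, the density of $\vec x=\vec x^k$ is $e^{-\theta_k\|\vec x\|^2/2}$ times a log-concave function.

The function $I=\sum_bx_b$ is linear. So $\Pr(I\ge R)$ is log-concave in $R$, and tilting by $e^{zI}$ preserves the form of the density. For a density of this form, every ${\cal L}$-Lipschitz function $F$ satisfies $Ee^{s(F-EF)}\le e^{s^2{\cal L}^2/(2\theta_k)}$ \cite{Ledoux}. We apply this to $a=\sum_b(1-e^{-x_b})$, which is $\sqrt r$-Lipschitz on the positive orthant, with $\theta_k=1/\qm$. Both conclusions survive by dominated convergence when the diagonal matrix tends to $\bI$. \hfill$\blacksquare$

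\section{Proof of Lemma \ref{lem:conc}}\label{app:conc}

We say that a statistic \emph{concentrates} at a value if, for each fixed $\epsilon>0$, it differs from that value by more than $\epsilon$ with probability at most $e^{-c(\epsilon)r^2}$ for large $r$.

{\bf Step 1: Concentration of $a$ and $T$}. Let $g(z)=Ee^{zI}$. We claim that
\begin{equation}\label{mgf}
g(z)e^{-zR}\le Cr^2W .
\end{equation}
Write $g(z)=1+\int_0^\infty ze^{zR'}W(\vec q,R')\,dR'$. By Lemma \ref{lem:lc}, $W(\vec q,R')\le We^{-z(R'-R)}$ for all $R'\ge0$. This bounds the first term and the integral over $R'\le C'r$. For $R'>C'r$, the inequality $I\le r\log(1+\qm T/r)$ gives $W(\vec q,R')\le\exp(-cr^2e^{R'/r})$. By (\ref{Wlow}) and (\ref{z}), this part of the integral is at most $W$ if $C'$ is a large constant. This proves (\ref{mgf}).

Put $\bar a=E_za$. Since $1_\Omega\le e^{z(I-R)}$, (\ref{mgf}) shows that $\Pr_\Omega$ is at most $Cr^2$ times the tilted law. By Lemma \ref{lem:lc} and $\qm\le C/r$, the ratio $a/r$ concentrates at $\bar a/r$ under $\Pr_\Omega$.

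As a function of $s$, the mutual information for $e^s\vec q$ has second derivative in $[0,r/4]$. Hence
\begin{equation}\label{scale}
I+as\le I(e^s\vec q)\le I+as+rs^2/8 .
\end{equation}
By Markov's inequality, (\ref{mgf}) and Lemma \ref{lem:lc},
\[
W(e^s\vec q,R)\le g(z)e^{-zR+zrs^2/8}E_ze^{zsa}\le Cr^2W\,e^{z\bar as+Cr^2s^2}.
\]
With $\epsilon=1-e^{-s}$ and $|\epsilon|\le1/2$, (\ref{LR}) turns this into
\[
E_\Omega e^{\epsilon T}\le Cr^2e^{\epsilon(rk+z\bar a)+Cr^2\epsilon^2}.
\]
So $T/r^2$ concentrates at $(rk+z\bar a)/r^2$. As $E_\Omega T-rk=z\beta\rho$, we have $\bar a=\beta\rho+o(r)$.

{\bf Step 2: Concentration from optimality}. Let $|b_i|\le1$ and $\sum_i|b_i|\le n$, where $1\le n\le k$. Put $\bar b=\sum_ib_iq_i/\rho=O(n/r)$. For $|\epsilon|\le1/4$, let $q_i'=q_i/((1-\epsilon b_i)(1+\mu))$, with $\mu$ chosen so that $\sum_iq_i'=\rho$. Then $\mu=\epsilon\bar b+O(\epsilon^2n/r)$. On the event $T\le\Lambda r^2$, the logarithm of the product in (\ref{LR}) is
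\[
\sum_i\big[(\epsilon b_i(1+\mu)-\mu)K_{ii}+r\log(1-\epsilon b_i)+r\log(1+\mu)\big]
=\epsilon\sum_i(b_i-\bar b)(K_{ii}-r)+O(\epsilon^2rn).
\]
Since $W(\vec q',R)\le W$, the product has mean at most one under $\Pr_\Omega$. We apply the Chernoff bound for both signs of $\epsilon$. We then use Step 1 for the term $\bar b(T-rk)$, noting that $\bar bz\beta\rho=z\sum_ib_iy_i$. For each fixed $\epsilon>0$ and large $r$, this gives
\begin{equation}\label{dev}
{\Pr}_\Omega\Big(\Big|\sum_ib_i(K_{ii}-r-zy_i)\Big|>\epsilon rn\Big)\le e^{-c(\epsilon)rn}.
\end{equation}
Taking $n=k$, we see that $r^{-2}\sum_ib_i(K_{ii}-r-zy_i)$ concentrates at zero, uniformly in the $b_i$. Taking $n=1$ and $b_j=1$ controls $K_{jj}$.

{\bf Step 3: Changing one power}. On the event $T\le\Lambda r^2$, replacing $\vec q$ by $\tilde{\vec q}$ changes $I$ by $O(\log r)$. It changes $a$ by at most one, since $\bA$ changes by a matrix of rank one.

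Multiply $\bG$ by $e^{s/2}$, with $s=C\log r/r$. By (\ref{hold}) and (\ref{scale}), this maps $\tilde\Omega\cap\{T\le\Lambda r^2\}$ into $\Omega$, and $\Omega\cap\{T\le\Lambda r^2\}$ into $\tilde\Omega$. On these sets the dilation changes Gaussian measure by a factor $e^{O(r\log r)}$. It changes $a/r$, $T/r^2$ and $r^{-2}\sum_ib_iK_{ii}$ by $o(1)$.

It follows that $\tilde W=We^{O(r\log r)}$, and that these three statistics concentrate at the same values under $\Pr_{\tilde\Omega}$ as under $\Pr_\Omega$. The moments of $T$ under both laws are polynomially bounded in $r$, so the corresponding means converge as well. This proves the second part of (\ref{c1}). In the same way, (\ref{dev}) with $n=1$ proves the last part of (\ref{c2}).

{\bf Step 4: Passing to the surface $I=R$}. Work in the system $\tilde{\vec q}$, which includes the case $\tilde{\vec q}=\vec q$. Since $\gamma(T+s)\ge\gamma(T)/e$ for $0\le s\le1$, (\ref{rad}) gives, for $w\ge0$,
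\[
\tilde f\av w\le2e\,E\big[Tw^\flat\,1\{0\le T-T^\flat\le1\}\big].
\]
The event on the right lies in $\tilde\Omega$. Also $\tilde f\ge\tilde W$, by (\ref{haz}) and $\tilde W\le e^{-cr^2}$.

On this event, $T$ and the sums $\sum_ib_iK_{ii}$ differ from their values on the surface by at most one. So does $a$, because $T^\flat\ge R/\max_i\tilde q_i\ge cr^2$. Hence all the deviation bounds above, and the polynomial bounds on the moments of $T$, also hold given $I=R$.

In particular $\av a=\beta\rho+o(r)$ in the system $\tilde{\vec q}$. The identity $\tilde z\av a=E_{\tilde\Omega}T-rk$, which follows from (\ref{grad}), then gives $\tilde z=z+o(r)$. Taking $\tilde{\vec q}=\vec q$, and using $a\ge1/2$ on the exceptional events, gives the first two parts of (\ref{c2}). \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{Foschini} G. J. Foschini and M. J. Gans, ``On limits of wireless communications in a fading environment when using multiple antennas,'' \emph{Wireless Pers. Commun.}, vol. 6, 1998.
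\bibitem{Telatar} E. Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{Eur. Trans. Telecommun.}, vol. 10, pp. 585--595, 1999.
\bibitem{Ozarow} L. H. Ozarow, S. Shamai and A. D. Wyner, ``Information theoretic considerations for cellular mobile radio,'' \emph{IEEE Trans. Veh. Technol.}, vol. 43, 1994.
\bibitem{Wang} Z. Wang and G. B. Giannakis, ``Outage mutual information of space-time MIMO channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, 2004.
\bibitem{Chiani} M. Chiani, M. Z. Win and A. Zanella, ``On the capacity of spatially correlated MIMO Rayleigh-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
\bibitem{SMM} S. H. Simon, A. L. Moustakas and L. Marinelli, ``Capacity and character expansions: Moment generating function and other exact results for MIMO correlated channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{MSS} A. L. Moustakas, S. H. Simon and A. M. Sengupta, ``MIMO capacity through correlated channels in the presence of correlated interferers and noise: A (not so) large $N$ analysis,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
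\bibitem{Hachem} W. Hachem, O. Khorunzhiy, P. Loubaton, J. Najim and L. Pastur, ``A new approach for capacity analysis of large dimensional multi-antenna channels,'' arXiv:cs/0612076.
\bibitem{Edge} P. Kazakopoulos, P. Mertikopoulos, A. L. Moustakas and G. Caire, ``Living at the edge: A large deviations approach to the outage MIMO capacity,'' arXiv:0907.5024.
\bibitem{AHT} E. Abbe, S.-L. Huang and E. Telatar, ``Proof of the outage probability conjecture for MISO channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, pp. 2596--2602, 2013.
\bibitem{Jorswieck} E. A. Jorswieck and H. Boche, ``Outage probability in multiple antenna systems,'' \emph{Eur. Trans. Telecommun.}, vol. 18, 2007.
\bibitem{Yang} G. Yang, H. Zhang, Z. Shi, S. Ma and H. Wang, ``Asymptotic outage analysis of spatially correlated Rayleigh MIMO channels,'' arXiv:1904.06872.
\bibitem{Levin} G. Levin and S. Loyka, ``From multi-keyholes to measure of correlation and power imbalance in MIMO channels: Outage capacity analysis,'' arXiv:0810.5770.
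\bibitem{LYG} G. Li, J. Yan and Y. Gu, ``On the outage probability conjecture for MIMO channels,'' arXiv:1711.01782.
\bibitem{Muirhead} R. J. Muirhead, ``Systems of partial differential equations for hypergeometric functions of matrix argument,'' \emph{Ann. Math. Statist.}, vol. 41, 1970.
\bibitem{Meckes} E. S. Meckes and M. W. Meckes, ``Spectral measures of powers of random matrices,'' arXiv:1210.2681, Appendix.
\bibitem{Defosseux} M. Defosseux, ``Orbit measures, random matrix theory and interlaced determinantal processes,'' arXiv:0810.1011.
\bibitem{Dieker} A. B. Dieker and J. Warren, ``On the largest-eigenvalue process for generalized Wishart random matrices,'' arXiv:0812.1504.
\bibitem{Prekopa} A. Pr\'ekopa, ``On logarithmic concave measures and functions,'' \emph{Acta Sci. Math. (Szeged)}, vol. 34, 1973.
\bibitem{Ledoux} M. Ledoux, \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.
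\end{thebibliography}

\end{document}
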